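\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete spatial coherence of high order harmonics
generated in a graded gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply the propagation theory of high-order harmonic generation to a
converging laser beam in a gas whose density is inversely proportional to
the distance from the focus. We show that, in the limit of geometrical
optics, all rays of the beam go through the same sequence of waveforms.
As the exit intensity is raised, the emitted field tends to the amplitude
profile of the laser times a single waveform, apart from a passive phase
known in closed form. This holds for all harmonic orders at once, for any
beam profile and any dipole phase, with ionization, absorption and
nonadiabatic effects included. For a Gaussian beam the incoherent
fraction is at most of order $(\ln R)/R$, where $R$ is the ratio of the
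exit and entrance intensities. In the usual envelope model we prove that
the correction due to diffraction vanishes as the gas is moved away from
the focus. In a solvable case the efficiency reaches about half of the
absorption limit of an ideal flat-top beam. Then we turn to the temporal
and spectral properties: a single filter compresses the whole beam, and
the spectrum no longer depends on the laser energy. Finally, we discuss
the laser power that the method requires.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Short history of the control of harmonic coherence}

High harmonics inherit the coherence of the laser only in part. An atom
radiates with a phase that depends on the local intensity, and the
electrons freed by ionization add a second such phase. Different points
of the beam therefore emit different waveforms. The study of this problem
has gone through the following stages.

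\begin{itemize}

\item {\it Control by focusing.} Sali\`eres {\it et al.} showed that the
position of the gas jet relative to the focus governs the coherence
\cite{SLL,SLAL}. For the 45th harmonic in neon and a jet after the focus,
they calculated a degree of spatial coherence above 0.9 at 3 Torr, which
fell to 0.3 in the outer part of the beam at 150 Torr. For a jet before
the focus it fell to 0.2--0.3 even at low pressure. They also proposed to
compensate the harmonic chirp by chirping the laser, and to recompress
the pulse. The compression was limited in part by the variation of the
chirp across the beam.

\item {\it Measurements.} Two-beam experiments confirmed the role of the
free electrons and of the dipole phase \cite{Ditmire,Bellini,LeDeroff}.
A fringe visibility close to unity was obtained with a gas-filled
waveguide \cite{Bartels}. Lloyd {\it et al.} measured and modelled the
coherence between points that are not symmetric about the axis
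\cite{Lloyd}.

\item {\it Chromatic aberration.} Since the dipole phase depends on the
harmonic order, so do the wavefront and the position of the focus
\cite{Frumker,Wikmark,Quintard,Hoflund}. An attosecond pulse is thus not
the product of a spatial and a temporal profile, even when each harmonic
is highly coherent.

\item {\it Shaping of the laser beam.} Two-color fields \cite{Abbing} and
hollow beams \cite{Hollow} improve the divergence or the focusing. The
most direct remedy is the flat-top beam of Veyrinas {\it et al.}
\cite{Veyrinas}. It reduced the estimated variation of the attosecond
pulse duration through the focus from 31\% to 16\%, but the harmonic foci
remained distinct.

\item {\it Geometry and gas medium.} Major {\it et al.} generated
harmonics in a jet placed several Rayleigh lengths from the focus
\cite{Major1}, and showed that plasma defocusing can regulate the laser
intensity \cite{Major2}. Heyl {\it et al.} found a scaling of lengths and
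density that maps one experiment onto another \cite{Heyl}. Density
gradients \cite{Filus} and the reshaping of the laser by the plasma
\cite{Beaufort} are the subject of recent work.

\end{itemize}

\subsection{The scope of the present paper}

The methods listed above reduce the differences between the waveforms
emitted across the beam. To our knowledge none removes them, except in
the ideal case of a strictly uniform intensity. We show here that they
can be removed for an arbitrary intensity profile, by shaping the gas.

The idea is simple. In a converging beam a weak ray reaches any given
intensity closer to the focus than a strong one. If the density varies as
the inverse of the distance from the focus, all rays cross the same
column of gas between two given intensities, and so have the same
history. Once the gas has been ionized along each of them, they all carry
the same harmonic waveform. The dipole and plasma phases are still
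present, but they are common to the whole beam.

The argument is related to the scaling of Ref.~\cite{Heyl}, which
compares different experiments, whereas we compare the rays of a single
one. It can also be seen as a coherent analogue of the volume effect that
gives saturated ion yields their $I^{3/2}$ law \cite{Speiser}.

The paper is organized as follows. Chapter II sets out the assumptions
and the propagation equations. In Chapter III we derive the equivalence
of the rays, the limiting waveform and the conversion efficiency.
Chapter IV contains the main result, a bound on the incoherent part of
the emission, and treats diffraction. Chapter V deals with the temporal
and spectral properties. Chapter VI gives orders of magnitude and the
limits of the method, and Chapter VII concludes. All results are
analytical.

\section{Theory of harmonic generation in a converging beam}

\subsection{Single atom response}

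We do not need a particular theory of the atom. Let $d[F](T)$ be the
dipole induced at time $T$ by a linearly polarized field $F$, in an atom
initially in its ground state. It contains refraction, absorption,
ionization and all electron trajectories. We write
$\hat F(\Omega)=\int F e^{i\Omega T}dT$, and consider a band $B$ of
harmonic frequencies $\Omega\ge\Omega_{\min}>0$, with norm
$\|\hat F\|^2=\int_B|\hat F|^2d\Omega$. The laser pulse $h(T)$ that
enters the gas on axis has no component in $B$. We make three
assumptions.

\begin{itemize}

\item[(i)] The response is causal and invariant under time translations,
and the ray equation (\ref{ray}) below has a unique solution for a given
incident waveform.

\item[(ii)] The pulse $h$ and its weaker copies induce a linear,
nondispersive response $d=\epsilon_0\alpha F$.

\item[(iii)] For an atom with $Z$ active electrons, there is a constant
$Y_0$ such that, for every $F$,
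\begin{equation}
\partial_T^2 d[F]=\frac{Ze^2}{m_e}F+Y[F],\qquad \|\hat Y\|\le Y_0 .
\label{accel}
\end{equation}

\end{itemize}

Assumption (ii) requires the gas to begin where the laser is still weak.
It neglects the dispersion of the neutral gas at the laser frequency
$\omega$, which is of relative order $(\omega/\omega_a)^2$, $\omega_a$
being a typical atomic frequency.

Assumption (iii) says that an atom radiates a bounded energy, beyond the
scattering by free electrons, however strong the pulse. For the
Schr\"odinger equation, Ehrenfest's theorem gives
$Y=(e/m_e)\sum_j\langle\partial_xV(\vec r_j)\rangle$, where $V$ is the
binding potential \cite{Burnett}. The forces between the electrons cancel
in this sum. Hence (iii) holds whenever $\nabla V$ is bounded and the
atom radiates for a bounded time.

\subsection{Propagation theory}

The total field, laser and harmonics together, obeys the forward wave
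equation \cite{Geissler}
\begin{equation}
\partial_z\partial_\tau E=\frac c2\nabla_\perp^2E
-\frac{N(z)}{2\epsilon_0c}\,\partial_\tau^2d[E],
\qquad \tau=t-z/c,
\label{wave}
\end{equation}
where $N$ is the atomic density. The laser converges towards $z=0$. The
gas lies before the focus, at distances $\rho=-z$ between $\rho_{\rm in}$
and $\rho_{\rm out}$. We use the variables of the lens transformation
\cite{Talanov}, with a logarithmic distance:
\begin{equation}
\vec\theta=\frac{\vec r}{\rho},\qquad
s=\ln\frac{\rho_{\rm in}}{\rho},\qquad
T=\tau+\frac{r^2}{2c\rho},\qquad E=F(\vec\theta,s,T).
\end{equation}
The angle $\vec\theta$ labels a ray, and $T$ is measured from the
converging wavefront. The exit is at $s=S$. The ratio of the exit and
entrance intensities in vacuum is $R=e^{2S}$.

The derivatives become $\partial_\tau=\partial_T$,
$\partial_z=\rho^{-1}(\partial_s+\vec\theta\cdot\nabla_\theta)
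+(\theta^2/2c)\partial_T$ and
$\nabla_\perp=\rho^{-1}\nabla_\theta+(\vec\theta/c)\partial_T$.
The terms in $\vec\theta\cdot\nabla_\theta$ and in $\theta^2$ cancel in
Eq.~(\ref{wave}), which leaves
\begin{equation}
\partial_T(\partial_sF-F)=\frac{c}{2\rho}\nabla_\theta^2F
-\frac{\rho N}{2\epsilon_0c}\,\partial_T^2d[F].
\label{lens}
\end{equation}
We now choose the density profile
\begin{equation}
N=n_0/\rho ,
\label{density}
\end{equation}
where the constant $n_0$ is the column density per unit of $s$.

For a beam of convergence angle $\theta_0$ and Rayleigh length
$z_R=2c/\omega\theta_0^2$, the diffraction term in Eq.~(\ref{lens}) has
the relative size $z_R/\rho=\varepsilon e^s$, with
$\varepsilon=z_R/\rho_{\rm in}$. The limit $\varepsilon\to0$ is reached
by moving the gas away from the focus and raising the laser power, at
fixed $n_0$, $S$ and entrance intensity. In this limit each ray obeys
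\begin{equation}
\partial_T(\partial_sF-F)=-\frac{n_0}{2\epsilon_0c}\,\partial_T^2d[F].
\label{ray}
\end{equation}
Focusing acts here as a uniform gain, and the equation does not contain
$s$ explicitly. The incident field is
\begin{equation}
F(\vec\theta,0,T)=a(\vec\theta)\,h(T),\qquad 0<a\le1,\qquad u=-\ln a ,
\label{input}
\end{equation}
where the square integrable profile $a$ is arbitrary. For a Gaussian beam
$u=\theta^2/\theta_0^2$.

\subsection{Envelope equations}

To treat diffraction and the efficiency we use the adiabatic envelope
model of Ref.~\cite{SLAL}, with the refraction and absorption of the
neutral atoms retained. Let $F_1$ and $F_q$ be the envelopes of the laser
and of the $q$th harmonic. In this model $h$ denotes the incident
envelope, and norms are taken in time. With $\nabla$ acting on
$\vec\theta/\theta_0$, the equations read
\begin{align}
\partial_sF_1&=F_1+\frac{i\varepsilon e^s}{4}\nabla^2F_1
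+in_0[w\mu_1+(1-w)\kappa_1]F_1,\label{env1}\\
\partial_sF_q&=F_q+\frac{i\varepsilon e^s}{4q}\nabla^2F_q
+in_0[w\mu_q+(1-w)\kappa_q]F_q+in_0\,w\,X(F_1).\label{envq}
\end{align}
Here $w=\exp[-\int_{-\infty}^TW(|F_1|)\,dT']$ is the fraction of neutral
atoms and $W$ is the ionization rate. The source is
$X(F)=D(|F|)e^{iq\arg F}$, where the complex function $D$ is proportional
to the harmonic dipole and includes its intensity dependent phase. The
wave numbers per atom are $\mu_1=\omega\alpha/2c$ and
$\mu_q=\mu_q'+i\sigma/2$ for the neutral gas, and
$\kappa_j=-2\pi r_ec/j\omega$ for the singly ionized gas. The constant
$\sigma>0$ is the absorption cross section and $r_e$ is the classical
electron radius.

We take a continuous pulse of finite duration $\mathcal T$. The functions
$W\ge0$ and $D$ are twice continuously differentiable and vanish at the
entrance intensity and below. We assume that $X$ is Lipschitz with
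constant $\chi$, that $|W'(F)|\le LF$, and that $W(F)\ge L'F^2$ above
some field $F_*$. These growth conditions only restrict the model far
above saturation.

\section{Phase matching}

\subsection{Equivalence of the rays}

Let $\mathcal F(s,T)$ be the solution of Eq.~(\ref{ray}) for the
reference ray, $a=1$. On any other ray the response is at first linear,
by (ii). Equation (\ref{ray}) then reduces to
$\partial_sF=F-\tau_0\partial_TF$, with $\tau_0=n_0\alpha/2c$, so that
\begin{equation}
F(\vec\theta,s,T)=e^{s-u}\,h(T-\tau_0s),\qquad 0\le s\le u .
\end{equation}
At $s=u$ this is the incident waveform of the reference ray, delayed by
$\tau_0u$. Equation (\ref{ray}) is invariant under translations of both
$s$ and $T$. By uniqueness,
\begin{equation}
F(\vec\theta,s,T)=\mathcal F(s-u,\;T-\tau_0u),\qquad s\ge u .
\label{replica}
\end{equation}
{\it Every ray is an exact replica of the reference ray.} Phase matching
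remains time dependent, and the laser may be blueshifted and depleted,
but all this happens identically on every ray.

No other density profile has this property. The ray $a$ reaches two given
intensities at distances $a\rho_1$ and $a\rho_2$, and the column
$\int_{a\rho_2}^{a\rho_1}N\,d\rho$ between them must not depend on $a$.
Differentiating gives $\rho_1N(a\rho_1)=\rho_2N(a\rho_2)$, which is
Eq.~(\ref{density}).

\subsection{Build-up of the harmonic field}

The rays leave the gas at different stages $S-u$ of their common history.
We must therefore show that this history settles down. Inserting
Eq.~(\ref{accel}) into Eq.~(\ref{ray}), we obtain
\begin{equation}
\partial_s\hat{\mathcal F}=(1-i\nu_e)\hat{\mathcal F}
-\frac{in_0\hat Y}{2\epsilon_0c\,\Omega},\qquad
\nu_e(\Omega)=\frac{2\pi Zr_ec\,n_0}{\Omega}.
\end{equation}
We remove the effects of focusing and of the free electrons by setting
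$M(s,\Omega)=e^{-(1-i\nu_e)s}\hat{\mathcal F}(s,\Omega)$ in the band $B$.
Since $M(0)=0$, we may put $M=0$ for $s<0$. By (iii),
\begin{equation}
\|\partial_sM\|\le Ke^{-s},\qquad
K=\frac{n_0Y_0}{2\epsilon_0c\,\Omega_{\min}} .
\label{dM}
\end{equation}
Hence $M$ has a limit $M_\infty$, and for all real $s$
\begin{equation}
\|M(s)-M_\infty\|\le K\min(1,e^{-s}).
\label{conv}
\end{equation}
From Eq.~(\ref{replica}), the harmonic field at the exit is
\begin{equation}
\hat F(\vec\theta,S,\Omega)=e^{(1-i\nu_e)S}\;a\,e^{i\nu(\Omega)u}\,
M(S-u,\Omega),\qquad \nu(\Omega)=\Omega\tau_0+\nu_e(\Omega).
\label{output}
\end{equation}
The phase $\nu u$ has a passive origin: a weak ray crosses more neutral
gas before it emits, and less plasma afterwards. It depends neither on
the dipole phase nor on the ionization rate.

The same results hold for the envelope model with $\varepsilon=0$.
Equations (\ref{env1}) and (\ref{envq}) are invariant under
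$(F_1,F_q)\to(e^{i\varphi}F_1,e^{iq\varphi}F_q)$, and the delay is
replaced by the phase $\varphi=\omega\tau_0u$. This gives
Eq.~(\ref{output}) for $F_q$, with $Z=1$, a function $M(s,T)$, and the
constant $\nu=\nu(q\omega)=n_0(q\mu_1-\kappa_q)$. On the reference ray,
\begin{align}
\mathcal F_1&=h\exp\Big[s+i\omega\tau_0s-i\Lambda\int_0^s(1-w)\,ds'\Big],
\qquad \Lambda=n_0(\mu_1-\kappa_1),\\
\partial_sM&=in_0w\big[(\mu_q-\kappa_q)M
+e^{-(1-i\nu_e)s}X(\mathcal F_1)\big].
\label{Menv}
\end{align}

To recover Eq.~(\ref{dM}), note that
$\partial_s|M|\le n_0w(\chi|h|-\sigma|M|/2)$, so that
$|M|\le2\chi|h|/\sigma$. It follows that $|\partial_sM|$ is at most a
constant times $e^{-s}w|\mathcal F_1|$. Moreover
$\int w^2W\,dT\le1/2$, and therefore
$\int w^2|\mathcal F_1|^2dT\le F_*^2\mathcal T+1/(2L')$ for all $s$.
Equations (\ref{dM}) and (\ref{conv}) thus hold with a new constant $K$.
Integrating Eq.~(\ref{Menv}) gives the limiting waveform:
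\begin{equation}
M_\infty(T)=in_0e^{iq\arg h}\int_0^\infty\! ds\;w\,e^{-s}D(e^s|h|)
\exp\Big[i\nu s-iq\Lambda\!\int_0^s\!(1-w)\,ds'
+in_0(\mu_q-\kappa_q)\!\int_s^\infty\! w\,ds'\Big].
\label{Minf}
\end{equation}

\subsection{Conversion efficiency}

For large $S$ all rays are converted with the same efficiency,
$\|M_\infty\|^2/\|h\|^2$. To see whether it is useful, we evaluate it for
the power laws
\begin{equation}
W=W_1F^{2m},\qquad D=D_1F^{\,m-2i\beta},\qquad m>1 .
\end{equation}
The emission is then proportional to the ionization rate, and the dipole
phase $\Phi$ has the slope $I\,d\Phi/dI=-\beta$. This model is used only
in the present section. Since the entrance field is weak, the lower
limits in Eq.~(\ref{Minf}) can be sent to $-\infty$.

Let $G(T)=W_1\int_{-\infty}^T|h|^{2m}dT'$ and $\zeta=e^{2ms}G$, so that
$w=e^{-\zeta}$. The two inner integrals of Eq.~(\ref{Minf}) equal
${\rm Ein}(\zeta)/2m$ and $E_1(\zeta)/2m$. Here
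${\rm Ein}(\zeta)=\int_0^\zeta(1-e^{-y})\,dy/y
=E_1(\zeta)+\ln\zeta+\gamma_E$, and $\gamma_E$ is Euler's constant.
Changing the variable to $\zeta$, we find
\begin{align}
|M_\infty(T)|^2&=\Big(\frac{n_0|D_1|}{2m}\Big)^2e^{\gamma_En_0\sigma/2m}\,
|h|^{2m}\,G^{1/m-1}\,|J|^2,\label{Msq}\\
J&=\int_0^\infty\zeta^{b-1}
\exp\Big[-\zeta-\frac{n_0}{2m}\Big(iQ+\frac\sigma2\Big)
{\rm Ein}(\zeta)\Big]d\zeta ,
\end{align}
where
\begin{equation}
b=\frac{m-1+n_0\sigma/2+i\Delta}{2m},\qquad
\Delta=n_0(q\mu_1-\mu_q')-2\beta,\qquad
Q=q(\mu_1-\kappa_1)-(\mu_q'-\kappa_q).
\end{equation}
The phase mismatch per atom at an ionized fraction $\eta$ is
$Q(\eta_c-\eta)$, with $\eta_c=(q\mu_1-\mu_q')/Q$. This critical fraction
is of the order of 1\%, so that $n_0Q/2m$ is large.

With ${\rm Ein}(\zeta)$ as the variable, $J$ is a Fourier integral whose
only singular point is the origin. Its leading term for large $n_0Q/2m$
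at fixed $b$ is $\Gamma(b)\,(in_0Q/2m)^{-b}$ \cite{Erdelyi}. We choose
$n_0\sigma=2$, for which ${\rm Re}\,b=1/2$, and use
$|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$. The time integral of
Eq.~(\ref{Msq}) is elementary, because $W_1|h|^{2m}=dG/dT$. To leading
order,
\begin{equation}
\|M_\infty\|^2=\frac{2\pi|D_1|^2}{\sigma QW_1}\;
\frac{[e^{\gamma_E}G(\infty)]^{1/m}}{1+e^{-\pi\Delta/m}} .
\label{fluence}
\end{equation}

We compare this with the absorption limit \cite{Constant} for a
collimated, perfectly uniform beam $Ah(T)$ crossing a column $\mathcal N$
of the same gas. At low ionization $|D|^2dT=|D_1|^2d\eta/W_1$, and by
Parseval's identity the harmonic fluence is at most
\begin{equation}
\frac{|D_1|^2}{W_1}\int_{-\infty}^{\infty}d\eta\,
\Big|\int_0^{\mathcal N}e^{iQ(\eta_c-\eta)n-\sigma n/2}\,dn\Big|^2
\le\frac{2\pi|D_1|^2}{\sigma QW_1}.
\end{equation}
To reach phase matching this beam needs $A^{2m}G(\infty)\ge\eta_c$. Its
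efficiency is thus at most
$\mathcal E_{\rm abs}=(2\pi|D_1|^2/\sigma QW_1)
[G(\infty)/\eta_c]^{1/m}/\|h\|^2$. The efficiency $\mathcal E$ of the
graded gas is therefore given by
\begin{equation}
\frac{\mathcal E}{\mathcal E_{\rm abs}}
=\frac{(e^{\gamma_E}\eta_c)^{1/m}}{1+e^{-\pi\Delta/m}} .
\label{eff}
\end{equation}
For $m=7$ and $\eta_c=1\%$, this ratio is 0.28 at $\Delta=0$ and
approaches 0.56 for $\Delta\gtrsim m$. The condition $\Delta\ge0$ means
that refraction by the neutral atoms compensates the gradient of the
dipole phase. It requires $(q\mu_1-\mu_q')/\sigma\ge\beta$, and so
favours weakly absorbing gases. For $\Delta<0$ the yield falls
exponentially.

\section{Spatial coherence}

\subsection{Definition}

For a field $U(\vec\theta,T)$, the mutual intensity is
$\Gamma_{12}=\int U(\vec\theta_1,T)U^*(\vec\theta_2,T)\,dT$, and the
degree of spatial coherence is $|\gamma_{12}|$, with
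$\gamma_{12}=\Gamma_{12}/\sqrt{\Gamma_{11}\Gamma_{22}}$. We characterize
the whole beam by its coherent fraction $\mathcal C$, the largest
eigenvalue of the kernel $\Gamma_{12}$ divided by its trace
\cite{MandelWolf}. It is the share of the energy carried by the dominant
spatial mode.

Equivalently, $\mathcal C$ is the largest squared overlap of the
normalized field with a product of a function of $\vec\theta$ and a
function of $T$ (or of $\Omega$). Thus $\mathcal C=1$ if and only if
$|\gamma_{12}|=1$ for all pairs of points. The intensity-weighted mean of
$|\gamma_{12}|^2$ is the sum of the squared normalized eigenvalues, and
is at least $\mathcal C^2$. For any nonzero product $U_0$,
\begin{equation}
1-\mathcal C\le\|U-U_0\|^2/\|U_0\|^2 ,
\label{angle}
\end{equation}
where the norms now include the integral over $\vec\theta$. Indeed, the
sine of the angle between $U$ and $U_0$ is at most
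$\|U-U_0\|/\|U_0\|$.

\subsection{Study of the spatial coherence: thin jet}

We first recall why the usual controls cannot give $\mathcal C=1$ (see
also Refs.~\cite{SLAL,Lloyd}). A thin, weakly ionized jet emits
$U=D(a|h|)\,e^{iq[\phi(\vec\theta)+\arg h]}$, where $\phi$ describes the
laser wavefront. Neither $\phi$ nor the chirp $\arg h$ affects
$|\gamma_{12}|$.

Let $h_0$ be the peak amplitude, with $D(h_0)\ne0$, and let $a$ and
$|h|/h_0$ take all values in $(0,1]$. Then $U$ is a product only if
$D(xyh_0)D(h_0)=D(xh_0)D(yh_0)$ for all $x,y\in(0,1]$. The continuous
solutions of this equation are complex powers, and the dipole of a real
atom is not one. Take for example $|D|^2\propto I^p$, a phase
$-\beta I/I_0$ and a Gaussian pulse $g=|h|^2/h_0^2$. The stationary phase
method gives, for large $\beta$,
\begin{equation}
|\gamma_{12}|=\frac{\big|\int g^pe^{-i\beta(a_1^2-a_2^2)g}\,dT\big|}
{\int g^p\,dT}\simeq\Big(\frac{p}{\beta\,|a_1^2-a_2^2|}\Big)^{1/2}.
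\label{thin}
\end{equation}
A flat-top beam escapes this loss only to the extent that $a$ is
constant.

\subsection{Study of the spatial coherence: graded gas}

Let $U=a\,M(S-u)$ be the field (\ref{output}) without its overall factor
and its passive phase, and let $U_0=aM_\infty$. We suppose
$M_\infty\ne0$, as in Eq.~(\ref{fluence}). Since $a=e^{-u}$,
Eq.~(\ref{conv}) gives on each ray
\begin{equation}
a^2\|M(S-u)-M_\infty\|^2\le K^2\min(a^2,1/R).
\end{equation}
Integrating over the beam and using Eq.~(\ref{angle}), we obtain
\begin{equation}
1-\mathcal C\le\frac{K^2}{\|M_\infty\|^2}\;
\frac{\int\min(a^2,1/R)\,d^2\theta}{\int a^2\,d^2\theta}.
\label{main}
\end{equation}
The first factor depends neither on the beam profile nor on $R$. The
second tends to zero as $R\to\infty$ for every profile, by dominated
convergence. For a Gaussian beam $d^2\theta\propto du$, and
\begin{equation}
1-\mathcal C\le\frac{K^2}{\|M_\infty\|^2}\;\frac{1+\ln R}{R}.
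\label{gauss}
\end{equation}

This is our main result. {\it As the exit intensity is raised, the
harmonic field tends, up to the passive phase $\nu u$, to the amplitude
profile of the laser times a single waveform.} The band $B$ may contain
any number of harmonics. We have made no assumption about the size of the
dipole phase, the trajectories that contribute, the column density or the
pulse shape, and Eq.~(\ref{ray}) involves no adiabatic approximation.

For a single harmonic in the envelope model, $\nu$ is a constant and the
passive phase does not change $\mathcal C$. The bounds then apply to the
beam just as it leaves the gas. The two causes of incoherence identified
in Ref.~\cite{SLAL}, the dipole phase and the free electrons, are both
eliminated in the limit, at any pressure.

\subsection{Influence of diffraction}

We now show that the limit $\varepsilon\to0$ is regular in the envelope
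model. We take a Gaussian beam and a fixed $S$. Let $F_j^\varepsilon$
solve Eqs.~(\ref{env1}) and (\ref{envq}), let $F_j^0$ be the ray solution
with the same incident field, and put $V_j=F_j^\varepsilon-F_j^0$.
Constants $c_k$ will be independent of $\varepsilon$.

The formulas of Section III\,B show that the time norms of $F_j^0$ are
bounded uniformly in $\vec\theta$. They also show that
$\|\nabla^2F_j^0\|$ is bounded for $0\le s\le S$. Indeed, these fields
are twice differentiable, and for $u>S$ they reduce to a Gaussian and to
zero.

Let $v(\vec\theta)$ be the time norm of $V_1$ on one ray. The bound on
$W'$ gives
$|W(|F_1^\varepsilon|)-W(|F_1^0|)|\le L(|F_1^0||V_1|+|V_1|^2/2)$.
Both neutral fractions lie between 0 and 1, so the Schwarz inequality
yields, at all times,
\begin{equation}
|w^\varepsilon-w^0|\le\min(1,\,c_1v+c_2v^2)\le(c_1+\sqrt{c_2})\,v .
\label{dw}
\end{equation}
Subtracting the equations for the laser field, we have
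\begin{equation}
\partial_sV_1=V_1+\frac{i\varepsilon e^s}{4}\nabla^2V_1
+in_0[w^\varepsilon\mu_1+(1-w^\varepsilon)\kappa_1]V_1
+\frac{i\varepsilon e^s}{4}\nabla^2F_1^0
+i\Lambda(w^\varepsilon-w^0)F_1^0 .
\end{equation}
The second and third terms on the right conserve the norm. The fourth is
of order $\varepsilon$, and by Eq.~(\ref{dw}) the norm of the last is at
most $c_3\|V_1\|$.

The equation for $V_q$ has the same structure, and absorption can only
decrease the norm. It contains the additional source
\begin{equation}
in_0\,w^\varepsilon[X(F_1^\varepsilon)-X(F_1^0)]
+in_0\,(w^\varepsilon-w^0)X(F_1^0),
\end{equation}
whose norm is at most $c_4\|V_1\|$, by the Lipschitz condition and
Eq.~(\ref{dw}). The sum $y=\|V_1\|+\|V_q\|$ therefore satisfies
$dy/ds\le c_5y+c_6\varepsilon$ with $y(0)=0$. Gronwall's inequality gives
$y(S)\le c_7\varepsilon$. Using Eq.~(\ref{angle}) once more, we find
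\begin{equation}
\sqrt{1-\mathcal C}\le\frac{K}{\|M_\infty\|}
\sqrt{\frac{1+\ln R}{R}}+c_8(R)\,\frac{z_R}{\rho_{\rm in}} .
\label{full}
\end{equation}
Any coherent fraction below unity is thus exceeded by choosing first $R$
and then $\rho_{\rm in}$. Plasma defocusing and the Gouy phase are
included in this statement. By the same estimate the conversion
efficiency tends to $\|M_\infty\|^2/\|h\|^2$, so the coherence is not
obtained by discarding light.

\section{Temporal and spectral coherence}

\subsection{Broadband emission}

For an attosecond pulse we must examine the frequency dependence of the
passive phase. With a Gaussian laser beam, the limiting field is
\begin{equation}
\exp\big[-(1-i\nu(\Omega))\,\theta^2/\theta_0^2\big]\,M_\infty(\Omega).
\end{equation}
Every frequency is in a fundamental Gaussian mode with the convergence
angle of the laser. Its focus lies at a distance
$2c\nu/\Omega\theta_0^2$ beyond the geometrical focus.

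The term $\Omega\tau_0$ in $\nu$ shifts all the foci by the same amount.
The only chromatic aberration is due to $\nu_e$, and is that of a weak
plasma lens. A static plasma layer with electron column
$Zn_0u(\vec\theta)$ adds the phase $-\nu_eu$, and cancels it exactly at
all frequencies. The aberration due to the dipole phase
\cite{Wikmark,Quintard,Veyrinas} is absent.

Even without such a layer the coupling between space and time is small.
Let us expand $\nu$ about the central frequency $\Omega_0$. The constant
term belongs to the spatial mode. The linear term is a delay, which only
redefines the wavefront. The remainder is exactly
\begin{equation}
\psi(\Omega)=\nu_e(\Omega_0)\,\frac{(\Omega-\Omega_0)^2}{\Omega\,\Omega_0}.
\end{equation}
Weighted by the energy, $u$ has mean $1/2$ and variance $1/4$. We apply
Eq.~(\ref{angle}) to $ae^{i\psi u}M_\infty$ and to the product
$ae^{i\psi/2}M_\infty$, and obtain
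\begin{equation}
1-\mathcal C\le\tfrac14\max_B\psi^2
\end{equation}
for the limiting field. For a band of $\pm20\%$ and $\nu_e=2$, this is
0.25\%.

\subsection{Control of the phase modulation}

The limiting waveform is chirped, but its chirp is the same on every ray.
Once the passive phase is removed, a single filter of spectral phase
$-\arg M_\infty(\Omega)$ brings the whole beam to the Fourier limit. The
spatial inhomogeneity that limited the compression in Ref.~\cite{SLAL}
has disappeared.

The compensation by a chirped laser also becomes exact. In
Eq.~(\ref{Minf}) the laser phase enters only through the factor
$e^{iq\arg h}$. Let $M_\infty^{(0)}$ be the waveform generated by the
unchirped envelope $|h|$. The choice
\begin{equation}
\arg h(T)=-\frac1q\arg M_\infty^{(0)}(T)
\end{equation}
makes the harmonic envelope real and nonnegative. Within the envelope
model, the dipole chirp and the ionization blueshift are cancelled
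together, at all points of the beam.

\subsection{Influence of the laser energy}

Reducing the laser amplitude by a factor $x$ amounts to replacing $a$ by
$xa$. By Eq.~(\ref{output}), the limiting field is then multiplied by
$x^{1-i\nu(\Omega)}$. The harmonic energy is thus proportional to the
laser energy, and the shape of the spectrum is independent of it. The
spectral phase changes only by $-\nu(\Omega)\ln x$, that is, by a delay
and a plasma term. This gives a simple experimental test of the regime.
It also distinguishes the method from flat-top shaping, where a change of
energy alters the dipole phase of each harmonic.

\section{Future applications}

A source of this kind would suit experiments that need all harmonics in
one spatial mode, such as the focusing of intense attosecond pulses and
broadband interferometry or imaging. The beam converges without any XUV
optics, and ripples in the laser profile appear only in its amplitude.

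The price is laser power. The constants in Eq.~(\ref{full}) are far from
optimal, and we can only estimate the practical conditions. Let $\rho_f$
be the distance at which the gas is ionized on axis. The Gouy phase
transferred to the harmonic there is about $qz_R/\rho_f$, and the plasma
shifts the laser focus by about $\Lambda z_R$. We therefore expect to
need
\begin{equation}
\rho_f\gg qz_R,\qquad \rho_f\gg\Lambda z_R .
\end{equation}

As an example, consider helium and an 825 nm laser with a waist of
2 $\mu$m, for which $z_R=15$ $\mu$m. A power of about 60 TW gives
$10^{15}$ W/cm$^2$ at $\rho_f=15$ mm. With $n_0=2\times10^{22}$ m$^{-2}$,
the density at that point corresponds to 40 Torr, and $\Lambda\simeq46$.
For the 45th harmonic $\nu_e\simeq2$, and both $qz_R/\rho_f$ and
$\Lambda z_R/\rho_f$ are close to 0.05. The gas would extend from about
45 mm to about 1 mm from the focus. Near the exit the conditions are only
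marginally met, which affects the weak outer rays. We have not calculated
the coherent fraction of this finite device.

Three further limits should be kept in mind. First, the passage from
Eq.~(\ref{wave}) to the ray equation has been proved only in the envelope
model, and the results for a general atomic response are statements about
Eq.~(\ref{ray}). Second, the waveform of a real atom settles only when
the successive ionization stages are complete, while relativistic effects
restrict the exit intensity to about $10^{18}$ W/cm$^2$. This favours
hydrogen and helium. Third, absorption by ions is covered by
Eq.~(\ref{main}) but not by Eq.~(\ref{eff}), and can lower the yield.

\section{Conclusion}

We have studied harmonic generation by a converging beam in a gas whose
density is inversely proportional to the distance from the focus. In the
limit of geometrical optics all rays are replicas of one another, and no
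other density profile has this property. Apart from a passive phase, the
emitted field tends to the product of the laser profile and a single
waveform, with the error bound (\ref{main}). In the envelope model the
result survives diffraction and plasma defocusing, and in a solvable case
the efficiency is comparable to the absorption limit.

Earlier methods improved the coherence by making the intensity dependent
phases small or nearly uniform in the emitting region. Here they may be
arbitrarily large. In the limit considered, complete spatial coherence is
reached for all harmonics together and for any laser profile, the whole
beam can be compressed to the Fourier limit, and the spectrum is
insensitive to the laser energy.

\begin{thebibliography}{99}

\bibitem{SLL} P. Sali\`eres, A. L'Huillier, and M. Lewenstein,
Phys. Rev. Lett. {\bf 74}, 3776 (1995).

\bibitem{SLAL} P. Sali\`eres, A. L'Huillier, Ph. Antoine, and
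M. Lewenstein, {\it Study of the spatial and temporal coherence of high
order harmonics}, arXiv:quant-ph/9710060.

\bibitem{Ditmire} T. Ditmire {\it et al.}, Phys. Rev. Lett. {\bf 77},
4756 (1996).

\bibitem{Bellini} M. Bellini {\it et al.}, Phys. Rev. Lett. {\bf 81},
297 (1998).

\bibitem{LeDeroff} L. Le D\'eroff {\it et al.}, Phys. Rev. A {\bf 61},
043802 (2000).

\bibitem{Bartels} R. A. Bartels {\it et al.}, Science {\bf 297}, 376
(2002).

\bibitem{Lloyd} D. T. Lloyd {\it et al.}, {\it Gaussian-Schell analysis
of the transverse spatial properties of high-harmonic beams},
arXiv:1608.00355.

\bibitem{Frumker} E. Frumker {\it et al.}, Opt. Express {\bf 20}, 13870
(2012).

\bibitem{Wikmark} H. Wikmark {\it et al.}, Proc. Natl. Acad. Sci. USA
{\bf 116}, 4779 (2019); arXiv:1810.06462.

\bibitem{Quintard} L. Quintard {\it et al.}, Sci. Adv. {\bf 5}, eaau7175
(2019); arXiv:1810.07282.

\bibitem{Hoflund} M. Hoflund {\it et al.}, Ultrafast Science {\bf 2021},
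9797453 (2021).

\bibitem{Abbing} S. Roscam Abbing {\it et al.}, {\it Divergence control
of high-harmonic generation}, arXiv:1910.06470.

\bibitem{Hollow} {\it Compact, intense attosecond sources driven by
hollow Gaussian beams}, arXiv:2507.04550.

\bibitem{Veyrinas} K. Veyrinas {\it et al.}, {\it Chromatic aberrations
correction of attosecond high-order harmonic beams by flat-top spatial
shaping of the fundamental beam}, arXiv:2301.11017.

\bibitem{Major1} B. Major {\it et al.}, Optica {\bf 8}, 960 (2021).

\bibitem{Major2} B. Major {\it et al.}, {\it High-harmonic generation in
a strongly overdriven regime}, arXiv:2203.11021.

\bibitem{Heyl} C. M. Heyl {\it et al.}, Optica {\bf 3}, 75 (2016);
arXiv:1509.01369.

\bibitem{Filus} Z. Filus {\it et al.}, {\it Density-gradient effect in
high-harmonic generation in gases}, arXiv:2608.28032.

\bibitem{Beaufort} G. Beaufort {\it et al.}, {\it Phase-matching in
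high-order harmonic generation with a plasma-reshaped driving field},
arXiv:2610.04653.

\bibitem{Speiser} S. Speiser and J. Jortner, Chem. Phys. Lett. {\bf 44},
399 (1976).

\bibitem{Burnett} K. Burnett, V. C. Reed, J. Cooper, and P. L. Knight,
Phys. Rev. A {\bf 45}, 3347 (1992).

\bibitem{Geissler} M. Geissler {\it et al.}, Phys. Rev. Lett. {\bf 83},
2930 (1999).

\bibitem{Talanov} V. I. Talanov, JETP Lett. {\bf 11}, 199 (1970).

\bibitem{Erdelyi} A. Erd\'elyi, {\it Asymptotic Expansions} (Dover,
New York, 1956), Chap. 2.

\bibitem{Constant} E. Constant {\it et al.}, Phys. Rev. Lett. {\bf 82},
1668 (1999).

\bibitem{MandelWolf} L. Mandel and E. Wolf, {\it Optical Coherence and
Quantum Optics} (Cambridge University Press, 1995), Chap. 4.

\end{thebibliography}

\end{document}
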